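\documentclass[fontsize=12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{lemma*}{Lemma}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#1 #3}
\theoremstyle{named}
\newtheorem*{namedthm}{Theorem}

\newcommand{\rsc}{\rho_{\mathrm{s.c.}}}
\newcommand{\ras}{\rho_{\mathrm{arcsin}}}
\newcommand{\Mar}{\mathfrak{M}\,}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Fluctuations of continual diagrams: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sodin linearised the Markov correspondence at the semicircle law, and used the result to pass from central limit theorems for measures to central limit theorems for continual diagrams. We read off the linearisation, in both directions, from one identity in the unit disc.

In the same coordinate we prove the two main applications without taking any central limit theorem as input. The fluctuations of the critical points of a GUE characteristic polynomial follow from one integration by parts. The theorems of Kerov and Ivanov--Olshanski on Plancherel partitions follow from adding one box, with no characters and no enumeration of paths.
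\end{abstract}

\section{Overview}

\subsection{Diagrams and measures}

Call a $1$-Lipschitz function $\omega:\mathbb R\to\mathbb R$ a continual diagram with centre $m$ if $\omega(x)=|x-m|$ near infinity. It is supported in $[-L,L]$ if $\omega'(x)=\operatorname{sign}x$ for $|x|>L$. For a signed measure $\nu$, write $G_\nu(z)=\int(z-x)^{-1}d\nu(x)$. By a theorem of Markov, Akhiezer--Krein and Kerov (see \cite{Ktr}), the formula
\begin{equation}\label{eq:markov}
G_\mu(z)=\frac1z\exp\left\{-\frac12\int\frac{d(\omega(x)-|x|)}{z-x}\right\}~,\qquad z\notin[-L,L]~,
\end{equation}
is a bijection between the diagrams supported in $[-L,L]$ and the probability measures on this segment. We write $\mu=\Mar\omega$; the mean of $\mu$ is the centre of $\omega$.

Interlacing sequences $a_1<b_1<a_2<\dots<b_{N-1}<a_N$ give the basic example:
\begin{equation}\label{eq:interl}
\omega(x)=\sum_j|x-a_j|-\sum_j|x-b_j|~,\qquad G_\mu(z)=\frac{\prod_j(z-b_j)}{\prod_j(z-a_j)}~.
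\end{equation}
The other example we need involves the semicircle and arcsine laws on $[-2,2]$,
\[ d\rsc=\frac{\sqrt{4-x^2}}{2\pi}\,dx~,\qquad d\ras=\frac{dx}{\pi\sqrt{4-x^2}}~. \]
One has $\rsc=\Mar\Omega$, where $\Omega(x)=\int|x-y|\,d\ras(y)$ is the Logan--Shepp--Vershik--Kerov diagram.

\subsection{Linearisation}

The central result of Sodin's paper \cite{Sod} says how small deviations from $\rsc$ and from $\Omega$ determine one another. The test functions are analytic: we write $d\nu_n\to\sum_k d\nu^{(k)}$ if
\begin{equation}\label{eq:conv}
\int_{-L}^L\phi\,d\nu_n\longrightarrow\sum_k\int_{-L}^L\phi\,d\nu^{(k)}
\end{equation}
for every $L>2$ and every $\phi$ analytic on $[-L,L]$. Any function analytic on $[-2,2]$ is admissible for some $L>2$. Below, $T_k$ and $U_k$ are the Chebyshev polynomials of the first and second kind, and $\arcsin(x/2)=\pm\pi/2$ for $\pm x\geq2$.

\begin{namedthm}[\ref{lin}]
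Let $\omega_n$ be diagrams with centres $m_n$, supported in $[-2-\ell_n,2+\ell_n]$, where $0\leq\ell_n\to0$, and let $\mu_n=\Mar\omega_n$. Let $\epsilon_n\to+0$ and $\limsup|\alpha_k|^{1/k}\leq1$. The following are equivalent:
\begin{align}
\frac{d\mu_n-d\rsc}{\epsilon_n}&\to 2\sum_{k\geq1}\alpha_kT_k(x/2)\,d\ras~;\tag{a}\\
\frac{d(\omega_n-\Omega)}{\epsilon_n}&\to-4\sum_{k\geq1}\alpha_kT_{k-1}(x/2)\,d\ras~;\tag{b}\\
\frac{\omega_n-\Omega}{\epsilon_n}\,dx&\to-\frac{4\alpha_1}{\pi}\arcsin\frac x2\,dx+\sum_{k\geq0}\frac{4\alpha_{k+2}}{k+1}U_k(x/2)\,d\rsc~.\tag{c}
\end{align}
If $\ell_n^2=o(\epsilon_n)$, in particular if $\ell_n=0$, they are also equivalent to
\begin{equation}
\text{\textup{(c)} holds with $L=2$ in \eqref{eq:conv}, and $m_n/\epsilon_n\to2\alpha_1$.}\tag{c$'$}
\end{equation}
\end{namedthm}

This is \cite[Proposition 3.1.4]{Sod} together with its converse. We have added the intermediate form (b), which exhibits the differential of $\mathfrak M^{-1}$ as the shift $T_k\mapsto-2T_{k-1}$, and made two points explicit. First, the condition $\ell_n\to0$ is what makes $\int\phi\,d\mu_n$ meaningful, for large $n$, for every $\phi$ analytic on $[-2,2]$. Second, the centre has to be recorded once the diagram is cut at $\pm2$. Neither proviso can simply be dropped (see \ref{examples}); supports which do not shrink are treated in \ref{outside}.

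\medskip\noindent
The idea of linearising the exponential in \eqref{eq:markov} is Sodin's; a version for moments appears in the work of Raposo \cite{Rap}. The proof in \cite[3.1.1--3.1.4]{Sod} expands a logarithm, recentres the diagram, integrates from infinity in the spectral parameter, and identifies the Stieltjes transforms of the Chebyshev modes. We begin instead with the familiar substitution $z=u+u^{-1}$. Then (a) and (b) say that $A_n/\epsilon_n$ and $B_n/\epsilon_n$ tend to one and the same power series, where $A_n$ and $B_n$ are holomorphic functions related by
\[ 1+A_n=e^{B_n}~. \]
Both implications follow at once, and (c) is (b) integrated by parts.

\subsection{Gaussian fluctuations}

Let $g_k$ be independent standard Gaussian variables. For random diagrams, convergence in distribution means joint convergence of any finitely many of the integrals \eqref{eq:conv}.

\begin{namedthm}[\ref{gue}]
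Let $H$ be an $n\times n$ Hermitian matrix with density proportional to $\exp(-\frac n2\tr H^2)$. Let $\omega_n$ be the diagram \eqref{eq:interl} of the zeros $\lambda_j$ and the critical points $\lambda_j^*$ of $\det(z-H)$. Then \textup{(a), (b), (c), (c$'$)} hold jointly in distribution with $\epsilon_n=1/n$ and $\alpha_k=\frac12\sqrt k\,g_k$. In particular,
\[ n(\omega_n-\Omega)\,dx\to-\frac{2g_1}\pi\arcsin\frac x2\,dx+\sum_{k\geq0}\frac{2\sqrt{k+2}}{k+1}\,g_{k+2}\,U_k(x/2)\,d\rsc~, \]
and, for $\phi$ analytic on $[-2,2]$,
\begin{equation}\label{eq:crit}
n\Big\{\sum_j\phi(\lambda_j)-\sum_j\phi(\lambda_j^*)-\int\phi\,d\ras\Big\}\to\sum_{k\geq1}\sqrt k\,g_k\int\phi'(x)T_{k-1}(x/2)\,d\ras~.
\end{equation}
\end{namedthm}

Here (a) is Johansson's theorem \cite{Joh}. The rest is \cite[Corollary 3.2.2]{Sod}, up to the signs of the $g_k$; it is deduced there from Johansson's theorem.

\begin{namedthm}[\ref{plan}]
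Let $\lambda$ be a Plancherel random partition of $n$. Let $\omega_n$ be the diagram \eqref{eq:interl} in which $\sqrt n\,a_j$ and $\sqrt n\,b_j$ are the contents of the boxes that can be added to $\lambda$ and removed from it, respectively. Then \textup{(a), (b), (c)} hold jointly in distribution with $\epsilon_n=1/\sqrt n$, $\alpha_1=\alpha_2=0$, and $\alpha_k=\frac12\sqrt{k-1}\,g_k$ for $k\geq3$. In particular,
\[ \sqrt n\,(\omega_n-\Omega)\,dx\to\sum_{k\geq1}\frac{2g_{k+2}}{\sqrt{k+1}}\,U_k(x/2)\,d\rsc~. \]
\end{namedthm}

This is \cite[Theorem 4.1.5]{Sod}; part (c) is due to Kerov \cite{Kclt}, and part (a) to Ivanov and Olshanski \cite{IO}. The proofs in \cite{IO,Sn,DF} first establish a central limit theorem for characters, and then change generators in the algebra of polynomial functions on Young diagrams. The proofs in \cite{Moll,Rap}, and the one outlined in \cite{Sod}, evaluate joint moments or cumulants of all orders combinatorially. In Section~\ref{s:part} we only add a box to a partition of $n-1$, and condition its content once on the old partition and once on the new one.

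\medskip\noindent
Both theorems are proved by showing that the error in the equation $G^2-zG+1=0$, which characterises the semicircle law, is asymptotically Gaussian. For matrices this is the well-known method of loop equations \cite{Joh}, combined with a differential equation for the characteristic function as in Lytova--Pastur \cite{LP}, and with bounds by powers of $|\im z|^{-1}$ as in Haagerup--Thorbj{\o}rnsen \cite{HT}. We claim no novelty for that computation.

For partitions, the two conditional laws are Kerov's transition and co-transition measures \cite{Ktr,Kan}. The combination $G+1/G$ is Nekrasov's simplest $qq$-character \cite{Nek}, from which Grekov and Nekrasov \cite{GN} derive the limit shape. Discrete loop equations were used to prove central limit theorems by Borodin--Gorin--Guionnet \cite{BGG} and Gorin--Huang \cite{GH}. The closest precedent is Fulman's use of one-box moves in Stein's method \cite{Ful}, extended by Do{\l}\k{e}ga and F\'eray \cite{DF}; there the observables are characters. The saving here comes from applying the move to $G+1/G$, whose increment is given by a one-line formula.

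\medskip\noindent
Apart from the Markov correspondence and textbook analysis, we quote only Kerov's form \eqref{eq:hook} of the hook formula, and upper bounds on the largest eigenvalue and on the longest row. These bounds serve solely to control $\ell_n$.

\section{Deterministic deviations}

\subsection{Passage to the disc}

\subsubsection{}
Throughout, $z=u+u^{-1}$ with $|u|<1$, so that $G_{\rsc}(z)=u$. The circle $|u|=r$ is mapped to an ellipse. Its interior $E_r$ shrinks to $[-2,2]$ as $r\to1$. For a signed measure $\nu$ supported in $E_r$, set
\[ \widehat\nu(u)=\frac{1-u^2}{u}\,G_\nu(z)=\int\frac{1-u^2}{1-xu+u^2}\,d\nu(x)~,\qquad|u|\leq r~. \]
For $x=2\cos\theta$ the integrand is the Poisson kernel $1+2\sum_{k\geq1}u^k\cos k\theta$. Hence the transform of $T_k(x/2)\,d\ras$ is $u^k$, for every $k\geq0$. If $\phi$ is holomorphic near $\overline{E_r}$, Cauchy's formula on $\partial E_r$ reads
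\begin{equation}\label{eq:cauchy}
\int\phi\,d\nu=\oint_{|u|=r}\phi(u+u^{-1})\,\widehat\nu(u)\,\frac{du}{2\pi iu}~.
\end{equation}

\subsubsection{}\label{dict}
\begin{lemma*}
Let $\nu_n$ be signed measures on $[-2-\ell_n,2+\ell_n]$, where $\ell_n\to0$, and let $\limsup|c_k|^{1/k}\leq1$. Then $d\nu_n\to\sum c_kT_k(x/2)\,d\ras$ if and only if $\widehat\nu_n(u)\to\sum c_ku^k$ uniformly in every disc $|u|\leq r<1$.
\end{lemma*}

\begin{proof}
The `if' part follows from \eqref{eq:cauchy}. Conversely, take $r<s<1$. The functionals $\nu_n$ converge pointwise on the Banach space of bounded holomorphic functions in $E_s$. By the Banach--Steinhaus theorem they converge uniformly on its compact subsets, and the Poisson kernels with $|u|\leq r$ form such a subset.
\end{proof}

\subsection{The differential of the Markov transform}

\subsubsection{}\label{ident}
Put $\sigma_n=\omega_n-\Omega$ and
\[ A_n(u)=\frac{G_{\mu_n}(z)}u-1=\frac{\widehat\mu_n(u)-\widehat{\rsc}(u)}{1-u^2}~,\qquad
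B_n(u)=-\frac12G_{d\sigma_n}(z)=-\frac{u\,\widehat{d\sigma_n}(u)}{2(1-u^2)}~. \]
For fixed $r<1$ and large $n$, both functions are holomorphic in $|u|\leq r$ and vanish at $0$. Dividing \eqref{eq:markov} for $\omega_n$ by \eqref{eq:markov} for $\Omega$, we get
\begin{equation}\label{eq:key}
1+A_n=e^{B_n}~.
\end{equation}
Let $\|\cdot\|$ be the supremum norm on $|u|\leq r$. If $\|A_n\|\leq\frac12$, then by continuity $B_n$ is the principal logarithm of $1+A_n$. Therefore
\begin{equation}\label{eq:quad}
\|A_n-B_n\|\leq\min(\|A_n\|,\|B_n\|)^2\quad\text{whenever the minimum is at most $\tfrac12$.}
\end{equation}

\subsubsection{}\label{lin}
\begin{proof}[Proof of Theorem~\ref{lin}]
Let
\begin{equation}\label{eq:f}
f(u)=\frac2{1-u^2}\sum_{k\geq1}\alpha_ku^k~.
\end{equation}
By Lemma~\ref{dict}, (a) means that $A_n/\epsilon_n\to f$ locally uniformly, and (b) means that $B_n/\epsilon_n\to f$ locally uniformly (the factor $u$ is harmless by the maximum principle). These are equivalent by \eqref{eq:quad}.

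Write the right-hand side of (c) as $\sum_{k\geq1}\alpha_k\Delta_k\,dx$. In the variable $x=2\cos\theta$,
\[ \Delta_1=\frac4\pi\Big(\theta-\frac\pi2\Big)~,\qquad\Delta_k=\frac4\pi\,\frac{\sin(k-1)\theta}{k-1}\quad(k\geq2)~, \]
so $d\Delta_k=-4T_{k-1}(x/2)\,d\ras$. Thus integration by parts on $[-L,L]$ turns (b) into (c) and back, provided that the boundary values $\sigma_n(\pm L)/\epsilon_n=\mp m_n/\epsilon_n$ tend to $\alpha_1\Delta_1(\pm L)=\mp2\alpha_1$. This follows from (b) with $\phi=1$. It also follows from (c), by taking $\phi=x$ and subtracting the relations for two values of $L$.

Finally, $\sigma_n\pm m_n$ is $2$-Lipschitz and vanishes for $\pm x\geq2+\ell_n$, so its $L^1$ norm over $\pm x\geq2$ is at most $\ell_n^2$. If $\ell_n^2=o(\epsilon_n)$ and $m_n/\epsilon_n\to2\alpha_1$, the part of (c) coming from $2<|x|\leq L$ therefore holds automatically. Hence (c) is equivalent to (c$'$).
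\end{proof}

\section{Random deviations}

\subsection{A criterion}

\subsubsection{}
Now let the diagrams $\omega_n$ be random, and write $G_n=G_{\mu_n}$. The points $z=u+u^{-1}$ and $w=v+v^{-1}$ are non-real, and $\eta=|\im z|$. Define
\begin{equation}\label{eq:X}
X_n(z)=\frac{zG_n-1-G_n^2}{\epsilon_nG_n^{\,p}}=\frac{(G_n-u)(u^{-1}-G_n)}{\epsilon_nG_n^{\,p}}~,
\end{equation}
where we shall take $p=0$ for matrices and $p=1$ for partitions. The limit of $X_n$ will be
\[ X(z)=\sum_{k>p}\sqrt k\,g_{k+p}\,u^k~,\qquad\E\,X(z)X(w)=\frac{uv}{(1-uv)^2}-p\,uv~. \]
To express the covariance as an integral, apply $v\partial_v=-(v^{-1}-v)\partial_w$ to the identities
\[ \int\frac{d\rsc(x)}{(z-x)(w-x)}=\frac{u-v}{w-z}=\frac{uv}{1-uv}~,\qquad\int\frac{d\rsc(x)}{w-x}=v~. \]
The result is
\begin{equation}\label{eq:cov}
\E\,X(z)X(w)=\int\Big(\frac1{z-x}-p\,u\Big)\frac{v^{-1}-v}{(w-x)^2}\,d\rsc(x)~.
\end{equation}
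Given a finite family of pairs $(c_j,w_j)$ invariant under complex conjugation, we form the real random variables $S_n=\sum c_jX_n(w_j)$ and $S=\sum c_jX(w_j)$.

\subsubsection{}\label{crit}
\begin{lemma*}
Suppose that, for all $n$ and all non-real $z$,
\begin{equation}
\E|X_n(z)|^2\leq C(|z|\eta^{-3}+\eta^{-4})~.\tag{I}
\end{equation}
Then $\mu_n\to\rsc$ weakly, in probability. Suppose also that $\ell_n\to0$ in probability and that, for every non-real $z$ and every family $(c_j,w_j)$ as above,
\begin{equation}
\E\big[X_n(z)e^{iS_n}\big]=i\,\E[X(z)S]\;\E e^{iS_n}+o(1)~.\tag{II}
\end{equation}
Then \textup{(a), (b), (c)} hold jointly in distribution, with $\alpha_k=\frac12\sqrt{k-p}\,g_k$ for $k>2p$ and $\alpha_k=0$ otherwise. So does \textup{(c$'$)}, if $\ell_n^2/\epsilon_n\to0$ in probability.
\end{lemma*}

\begin{proof}
If $\im z>0$, then $\im u^{-1}\geq\eta$ and $\im G_n<0$. By symmetry, $|u^{-1}-G_n|\geq\eta$ in both half-planes. Since $|G_n|\leq1/\eta$, formula \eqref{eq:X} gives
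\begin{equation}\label{eq:stab}
|G_n(z)-u|\leq\epsilon_n\eta^{-1-p}|X_n(z)|~.
\end{equation}
Together with (I), this proves the first assertion.

Let $\psi_n(t)=\E e^{itS_n}$. By (II), applied to the family $(tc_j,w_j)$,
\[ \psi_n'(t)=-t\,\E[S^2]\,\psi_n(t)+o(1)~, \]
and by (I) the error is bounded on bounded intervals. Integrating, $\psi_n(t)\to\exp(-t^2\E[S^2]/2)$. Hence the finite-dimensional distributions of $X_n$ converge to those of $X$. In the same sense, for non-real $u$,
\begin{equation}\label{eq:fdd}
\frac{A_n(u)}{\epsilon_n}=\frac{G_n^{\,p}X_n}{1-uG_n}\longrightarrow\frac{u^pX}{1-u^2}=f(u)~,
\end{equation}
where $f$ is the series \eqref{eq:f} with the stated $\alpha_k$.

Fix $s<1$, and discard the event, of probability $o(1)$, that $2+\ell_n\notin E_s$. On the circle $u=se^{i\theta}$, both $\eta$ and $|s^2-u^2|$ are constant multiples of $|\sin\theta|$. By (I) and \eqref{eq:stab}, the holomorphic function $(s^2-u^2)^4A_n(u)/\epsilon_n$ therefore has bounded expected $L^1$ norm on this circle. By Cauchy's formula and Montel's theorem, $A_n/\epsilon_n$ is tight as a random holomorphic function in $|u|<s$.

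Thus \eqref{eq:fdd} holds in distribution in the uniform norm on every disc $|u|\leq r<1$. By \eqref{eq:quad}, so does $(A_n,B_n)/\epsilon_n\to(f,f)$. Now \eqref{eq:cauchy} yields (a) and (b). The integration by parts and the $L^1$ estimate of \ref{lin} yield (c) and (c$'$).
\end{proof}

\subsection{Random matrices}

\subsubsection{}
In the setting of Theorem~\ref{gue}, let $P(z)=\det(z-H)$ and $R(z)=(z-H)^{-1}$. By \eqref{eq:interl}, $G_n=P'/(nP)=\frac1n\tr R$. With $p=0$ and $\epsilon_n=1/n$ we obtain
\[ X_n=\tr(HR)-\tfrac1n(\tr R)^2~. \]
Let $F(H)$ be smooth and bounded, with bounded derivatives. In the Gaussian integration by parts formula $\E[H_{jk}\Phi]=\frac1n\E[\partial\Phi/\partial H_{kj}]$, take $\Phi=R_{kj}(z)F$ and sum over $j,k$. Since $\partial R_{kj}/\partial H_{kj}=R_{kk}R_{jj}$,
\begin{equation}\label{eq:ibp}
\E[X_n(z)F]=\E[D_zF]~,\qquad\text{where}\quad D_z=\frac1n\sum_{j,k}R_{kj}(z)\frac{\partial}{\partial H_{kj}}~.
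\end{equation}
Moreover, $D_zG_n(w)=n^{-2}\tr R(z)R(w)^2$, whence
\begin{equation}\label{eq:DX}
D_zX_n(w)=(w-2G_n(w))\int\frac{d\mu_n(x)}{(z-x)(w-x)^2}~.
\end{equation}

\subsubsection{}\label{gue}
\begin{proof}[Proof of Theorem~\ref{gue}]
The choice $F=X_n(\bar z)$ in \eqref{eq:ibp} gives $\E|X_n(z)|^2\leq(|z|+2/\eta)\eta^{-3}$, which is (I). Hence $\mu_n\to\rsc$. As $w-2v=v^{-1}-v$, the bounded quantity \eqref{eq:DX} tends in probability to \eqref{eq:cov}. The choice $F=e^{iS_n}$, for which $D_zF=iF\sum c_jD_zX_n(w_j)$, then gives (II).

Ledoux's bound \cite[Lemma 3.3.2]{AGZ} states that $\mathbb P\{\max_j\lambda_j\geq2\exp(tn^{-2/3})\}\leq Ce^{-ct}$ for all $t>0$. By symmetry it applies to both edges, so $n\ell_n^2\to0$ in probability, and Lemma~\ref{crit} applies. Finally, the left-hand side of \eqref{eq:crit} equals $-\frac n2\int\phi'\,d\sigma_n$, so \eqref{eq:crit} follows from (b).
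\end{proof}

\subsection{Random partitions}\label{s:part}

\subsubsection{}
The Plancherel measure gives $\lambda\vdash n$ the weight $(\dim\lambda)^2/n!$, where $\dim\lambda$ counts standard tableaux. The content of a box is its column number minus its row number. Fix $n\geq2$. For partitions of both $n$ and $n-1$, we divide all contents by $\sqrt n$, and denote by $\mu_\lambda$ and $G_\lambda$ the measure and the rational function in \eqref{eq:interl}.

Suppose that $\lambda\vdash n$ is obtained from $\kappa\vdash n-1$ by adding a box of rescaled content $y$. This adds $|x-y-n^{-1/2}|+|x-y+n^{-1/2}|-2|x-y|$ to the diagram, so
\begin{equation}\label{eq:box}
G_\kappa(z)=G_\lambda(z)\Big(1-\frac1{n(z-y)^2}\Big)~.
\end{equation}
The hook formula, in the form given by Kerov \cite{Ktr}, states that
\begin{equation}\label{eq:hook}
\mu_\kappa\{y\}=\frac{\dim\lambda}{n\dim\kappa}~.
\end{equation}

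Sample $\kappa$ from the Plancherel measure, and then $y$ from $\mu_\kappa$. The pair $(\kappa,\lambda)$ has probability $\dim\kappa\dim\lambda/n!$. Since $\sum_\kappa\dim\kappa=\dim\lambda$, the partition $\lambda$ is Plancherel distributed, and $\mathbb P(\kappa\mid\lambda)=\dim\kappa/\dim\lambda$. We claim that
\begin{equation}\label{eq:two}
\E\Big[\frac1{z-y}\,\Big|\,\kappa\Big]=G_\kappa(z)~,\qquad\E\Big[\frac1{z-y}\,\Big|\,\lambda\Big]=z-\frac1{G_\lambda(z)}~.
\end{equation}
The first equality holds by construction. The function $z-1/G_\lambda$ vanishes at infinity, because the diagram has centre $0$. Its poles are simple and correspond to the removable boxes. By \eqref{eq:box} and \eqref{eq:hook}, the residue at $y$ is $1/(n\mu_\kappa\{y\})=\mathbb P(\kappa\mid\lambda)$. This proves the second equality.

In particular, $|z-1/G_\lambda|\leq1/\eta$. The same bound for $n-1$ gives, after rescaling, $|z-1/G_\kappa|\leq\frac{n-1}{n\eta}\leq1/\eta$.

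\subsubsection{}
With $p=1$ and $\epsilon_n=1/\sqrt n$, the function \eqref{eq:X} is
\[ X_\lambda=\sqrt n\,(z-1/G_\lambda-G_\lambda)~,\qquad|X_\lambda|\leq2\sqrt n/\eta~. \]
Define $X_\kappa$ by the same formula, and put $\xi=(z-y)^{-1}-G_\kappa(z)$. Then $|\xi|\leq2/\eta$. By \eqref{eq:two}, any function $F$ of a partition satisfies $\E[\xi F_\kappa]=0$ and
\[ \E[X_\lambda(z)F_\lambda]=\sqrt n\,\E\big[(\xi+G_\kappa(z)-G_\lambda(z))F_\lambda\big]~. \]
Using \eqref{eq:box}, we arrive at the counterpart of \eqref{eq:ibp}:
\begin{equation}\label{eq:sbp}
\E[X_\lambda(z)F_\lambda]=\E\big[\xi\,\sqrt n\,(F_\lambda-F_\kappa)\big]-\frac1{\sqrt n}\,\E\,\frac{G_\lambda(z)F_\lambda}{(z-y)^2}~.
\end{equation}
The counterpart of \eqref{eq:DX} is also immediate from \eqref{eq:box}:
\begin{equation}\label{eq:incr}
\sqrt n\,\big(X_\lambda(w)-X_\kappa(w)\big)=\frac{1/G_\kappa(w)-G_\lambda(w)}{(w-y)^2}~.
\end{equation}

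\subsubsection{}\label{plan}
\begin{proof}[Proof of Theorem~\ref{plan}]
The choice $F_\lambda=X_\lambda(\bar z)$ in \eqref{eq:sbp} gives
\[ \E|X_\lambda(z)|^2\leq\frac2\eta\cdot\frac{|z|+2/\eta}{\eta^2}+\frac2{\eta^4}~, \]
which is (I). Hence $\mu_\lambda\to\rsc$ in probability, and by \eqref{eq:box} also $\mu_\kappa\to\rsc$.

Next take $F_\lambda=\exp\{i\sum c_jX_\lambda(w_j)\}$. The last term of \eqref{eq:sbp} is $O(n^{-1/2})$. The right-hand side of \eqref{eq:incr} is bounded, and its numerator tends to $v^{-1}-v$ in probability. By Taylor's formula,
\[ \sqrt n\,(F_\lambda-F_\kappa)=iF_\kappa\sum_jc_j\frac{v_j^{-1}-v_j}{(w_j-y)^2}+o(1)\quad\text{in $L^1$.} \]
Substitute this into \eqref{eq:sbp} and condition on $\kappa$:
\[ \E[X_\lambda(z)F_\lambda]=i\,\E\Big[F_\kappa\sum_jc_j\int\Big(\frac1{z-x}-G_\kappa(z)\Big)\frac{v_j^{-1}-v_j}{(w_j-x)^2}\,d\mu_\kappa(x)\Big]+o(1)~. \]
The integrals are bounded and tend in probability to \eqref{eq:cov} with $w=w_j$, while $\E F_\kappa=\E F_\lambda+o(1)$. This is (II).

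By the theorem of Vershik and Kerov \cite{VK}, the first row and the first column of $\lambda$ have length at most $(2+o(1))\sqrt n$ in probability. Thus $\ell_n\to0$, and Lemma~\ref{crit} applies.
\end{proof}

\subsection{Complements}

The proofs above do not depend on the following remarks.

\subsubsection{}\label{examples}
Two examples explain the provisos in Theorem~\ref{lin}. First, let $M=\epsilon_n^{-2}$ and
\[ \omega_n(x)=\Omega(x)+|x-M-1|-|x-M|~,\qquad G_{\mu_n}(z)=u\,\frac{z-M}{z-M-1}~. \]
On $[-2,2]$ we have $d\mu_n=(1+O(\epsilon_n^2))\,d\rsc$, yet $\omega_n-\Omega=1$. So, with no condition on the supports, (a) with $L=2$ does not imply (c) with $L=2$.

Second, let $\omega_n=\max(\Omega,\epsilon_n-x)$ for $x\leq0$, and $\omega_n=\min(\Omega,2-\epsilon_n+|x-2|)$ for $x\geq0$. These diagrams are supported in $[-2,2]$. We have $|\sigma_n|\leq\epsilon_n$, and at each point of $(-2,2)$ eventually $\sigma_n=0$. Hence (c) holds with $L=2$ and all $\alpha_k=0$. However, $m_n=\epsilon_n$, so (a) with these $\alpha_k$ fails for $\phi=x$.

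\subsubsection{}\label{outside}
If the $\mu_n$ are merely supported in a common segment $[-M,M]$, then (a) with $L=2$ still implies (c$'$). Indeed, taking $\phi=1$ shows that $\mu_n$ has mass $o(\epsilon_n)$ outside $[-2,2]$. The same is true of $|d\sigma_n|$. To see this on $(2,M]$, let $G^+$ be the transform of the restriction of $\mu_n$ to that interval. There $G_{\mu_n}-G^+\geq1/(4M)$ for large $n$, so Stieltjes inversion in \eqref{eq:markov} gives, almost everywhere,
\[ \tfrac\pi2|\sigma_n'(x)|=|\arg G_{\mu_n}(x+i0)|\leq|\arg(1+4MG^+(x+i0))|~. \]
The right-hand side has integral $o(\epsilon_n)$, because $\log(1+4MG^+)$ is the transform of a positive measure of mass $4M\mu_n(2,M]$.

Consequently, restricting $\mu_n$ and $d\sigma_n$ to $[-2,2]$ changes $A_n$ and $B_n$ by $o(\epsilon_n)/\eta$ on each circle $|u|=s$. At its non-real points, $A_n/\epsilon_n\to f$ and $|A_n|\leq C\epsilon_n/\eta$. Since $|\sigma_n'|\leq2$, we also have $|\im B_n|<\pi$ and $|B_n|\leq C/\eta$. So \eqref{eq:key} gives $B_n/\epsilon_n\to f$ and, treating $|A_n|\leq\frac12$ and $|A_n|>\frac12$ separately, $|B_n|\leq C\epsilon_n/\eta^2$. Multiplying by $(s^2-u^2)^2$ as in \ref{crit} and using Vitali's theorem, we see that the restricted $B_n/\epsilon_n$ converges locally uniformly. This is (b) with $L=2$. As $\sigma_n(\pm2)=\mp m_n+o(\epsilon_n)$, integration by parts yields (c$'$).

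\subsubsection{}
Young diagrams have centre $0$, so there is no need to cut them at $\pm2$. Still, (c$'$) also holds in Theorem~\ref{plan}: the first row has length $2\sqrt n+O(n^{1/6})$ in probability \cite{BDJ}, whence $\sqrt n\,\ell_n^2\to0$.

\subsubsection{}
Other limit shapes, as in \cite[3.1.3]{Sod}, require no new argument. If $\rho=\Mar\omega$ is any probability measure on $[-2,2]$, then $G_\rho/u$ has no zeros in the unit disc. The relations \eqref{eq:key} and \eqref{eq:quad} hold with $A_n=G_{\mu_n}/G_\rho-1$ and $\sigma_n=\omega_n-\omega$. Hence $G_{\mu_n-\rho}/\epsilon_n\to Q$ if and only if $G_{d\sigma_n}/\epsilon_n\to-2Q/G_\rho$, locally uniformly in $u$, and \eqref{eq:cauchy} translates this into convergence on test functions.

\end{document}
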